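\documentclass[reqno]{amsart}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{hyperref}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\x{\mathbf{x}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spec}{sp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\numberwithin{equation}{section}

\title[Dual BCH codes]{The minimum distance of dual BCH codes \\ over large alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{94B15, 94B65, 11T06, 11T23, 13A35}
\keywords{BCH codes, trace codes, Carlitz--Uchiyama bound, affine-invariant codes, polynomial method, test ideals.}

\begin{abstract}
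We study the dual of the primitive narrow-sense BCH code over $\F_q$ of length $q^m-1$ and designed distance about $\delta q^m$, a range far beyond the reach of the Carlitz--Uchiyama bound. For fixed $m$ and every fixed $0<\delta<1$, we prove that its minimum distance has order $q^{m-\lfloor m\delta\rfloor}$ when the characteristic is large. In an arbitrary characteristic, we show that the order of magnitude is governed by indicator functions of subspaces, and we find the exact value of $\delta$ at which these codes cease to be asymptotically good. Our main tool is the polynomial method.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background} Let $q$ be a power of a prime $p$, let $m\geq 2$ and $n=q^m$, and let $\Tr:\F_n\to\F_q$ be the trace. For $0\leq t\leq n-1$, consider the $\F_q$-linear space of functions on $\F_n$ given by
\begin{equation*}
\mathcal{C}(t):=\big\{x\mapsto \Tr f(x)\ :\ f\in\F_n[X],\ \deg f\leq t\big\}.
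\end{equation*}
The weight $\wt(F)$ of a function $F$ is the size of its support, and we write $d(t)$ for the least weight of a non-zero element of $\mathcal{C}(t)$. By a theorem of Delsarte \cite{De}, the elements with $f(0)=0$, restricted to $\F_n^{\times}$, form the dual of the primitive narrow-sense BCH code of designed distance $\lfloor t\rfloor+1$. Since $\mathcal{C}(t)$ is invariant under translations, $d(t)$ is the minimum distance of this dual code when $t\geq1$. To determine it is an old problem of coding theory; see \cite[Chapter 9]{MS} and \cite{Ch}.

\smallskip

In 1957, Carlitz and Uchiyama \cite{CU}, building on the work of Weil \cite{We}, obtained an estimate for exponential sums that gives, for $q$ prime and $t\geq1$,
\begin{equation}\label{CUbound}
d(t)\geq \Big(1-\frac1q\Big)\big(n-(t-1)\sqrt n\,\big).
\end{equation}
This is asymptotically exact for $t=o(\sqrt n)$, and empty for $t\geq\sqrt n+1$. Lower bounds for larger $t$ have been given by Augot and Levy-dit-Vehel \cite{AL}, by Gong, Ding and Li \cite{GDL}, by Wang, Xiao and Zheng \cite{WXZ}, and by Wang, Li, Wu, Zheng and Lu \cite{WLWZL}. For recent work on the distance of the BCH codes themselves, see \cite{Zh}.

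\smallskip

We are interested in the regime in which $m$ is fixed, $q$ is large and $t=\delta n$ with $0<\delta<1$. Here $\mathcal{C}(t)$ has dimension $\big(1-(1-\delta)^m+o(1)\big)n$, so the BCH code and its dual both have positive rate. As far as we know, the lower bounds for $d(\delta n)$ in the literature are of order at most $q$.

\subsection{Dual BCH codes of positive rate}

\subsubsection{Large characteristic} Our first result gives the order of magnitude of the distance at every rate.

\begin{theorem}\label{Thm1}
Fix $m\geq2$ and $0<\delta<1$. Let $j=\lfloor m\delta\rfloor$ and $\varepsilon=j+1-m\delta$. As $p\to\infty$, uniformly over all powers $q$ of $p$, we have
\begin{equation}\label{main}
\left(\frac{1}{(m-j)!}\Big(\frac{\varepsilon}{m(j+1)}\Big)^{m-j}+o(1)\right)q^{m-j}\ \leq\ d(\delta n)\ \leq\ \big(\varepsilon+o(1)\big)\,q^{m-j}.
\end{equation}
\end{theorem}

The upper bound is given by the usual words of minimum weight in a generalized Reed--Muller code \cite{KLP2}. The content of the theorem is the lower bound.

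\subsubsection{Arbitrary characteristic} The exponent in \eqref{main} drops at the multiples of $1/m$. In a fixed characteristic the drops may occur earlier, but they always have the same cause. For $0\leq j\leq m$, let $t_j$ be the least $t$ such that $\mathcal{C}(t)$ contains the indicator function $\one_U$ of some $\F_q$-subspace $U\subset\F_n$ of codimension $j$. Adding translates of $\one_U$, one sees that $0=t_0\leq t_1\leq\ldots\leq t_m=n-1$. We write $y_+:=\max\{y,0\}$.

\begin{theorem}\label{Thm2}
Let $q$ be any prime power, $m\geq2$ and $0\leq j<m$. For $t_j\leq t<t_{j+1}$ we have
\begin{equation*}
\frac{1}{(m-j)!}\left(\frac{t_{j+1}-t}{(j+1)\,q^{m-1}}-4\right)_{\!+}^{m-j}\ \leq\ d(t)\ \leq\ q^{m-j}.
\end{equation*}
\end{theorem}

Thus, for fixed $m$ and $\eta>0$, the distance has order $q^{m-j}$ in the whole range $t_j\leq t\leq t_{j+1}-\eta n$.

\subsubsection{The first and the last thresholds} Define numbers $\tau_p(m)\in(0,1]$, for $m\geq1$, as follows. Write $p-1=um+v$ with $0\leq v<m$, and set
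\begin{equation}\label{deftau}
\tau_p(m):=\frac1m\ \ \ \text{if } v=0\,;\qquad \tau_p(m):=\frac{u+\tau_p(m-v)}{p}\ \ \ \text{if } v>0.
\end{equation}
For instance, $\tau_2(m)=2^{1-m}$ and $\tau_5(3)=3/10$.

\begin{theorem}\label{Thm3}
For every power $q$ of $p$ and every $m\geq2$, we have
\begin{equation*}
\big|t_1-\tau_p(m)\,n\big|\leq q^{m-1}\ \ \ {\rm and}\ \ \ \Big|t_{m-1}-\Big(1-\frac1m\Big)n\Big|\leq 2\,q^{m-1}.
\end{equation*}
In particular, let $p$, $m$ and $\delta$ be fixed and let $q\to\infty$. If $\delta<\tau_p(m)$, then
\begin{equation*}
d(\delta n)\geq\left(\frac{(\tau_p(m)-\delta)^m}{m!}+o(1)\right)n\,,
\end{equation*}
while if $\delta>\tau_p(m)$, then $d(\delta n)\leq n/q$ for all large $q$.
\end{theorem}

\noindent{\sc Remarks}: (i) For $m\leq3$ this locates all the thresholds, in every characteristic. For example, if $p=2$ and $m=3$, then $d(\delta n)$ has order $q^3$ for $\delta<\frac14$, order $q^2$ for $\frac14<\delta<\frac23$, and order $q$ for $\frac23<\delta<1$.

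\smallskip

\noindent(ii) The Artin--Schreier equation $y^q-y=f(x)$ has $q\big(n-\wt(\Tr f)\big)$ solutions in $\F_n^2$. Hence, if $\deg f\leq\delta n$ with $\delta<\tau_p(m)$, it has either $qn$ solutions or at most $(1-c)\,qn$ solutions, where $c=c(p,m,\delta)>0$.

\subsubsection{Affine-invariant codes} The argument is not tied to the spaces $\mathcal{C}(t)$. Let $q=p$, and let $\mathcal{A}$ be a non-zero $\F_p$-linear space of functions $\F_n\to\F_p$ that is invariant under the substitutions $x\mapsto\alpha x+\beta$, with $\alpha\in\F_n^\times$ and $\beta\in\F_n$. Let $d(\mathcal{A})$ be its minimum distance. Let $\rho(\mathcal{A})$ be the largest $\rho\leq p-1$ such that $\mathcal{A}$ contains the Reed--Muller code of order $\rho$, that is, all polynomial functions of degree at most $\rho$ on $\F_n\cong\F_p^m$.

\begin{theorem}\label{Thm4}
For every such $\mathcal{A}$ we have
\begin{equation*}
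\frac1{m!}\left(\frac{p-1-\rho(\mathcal{A})}{m}-3\right)_{\!+}^{m}\ \leq\ d(\mathcal{A})\ \leq\ \big(p-\rho(\mathcal{A})\big)\,p^{m-1}.
\end{equation*}
\end{theorem}

Consequently, for fixed $m$ and $p\to\infty$, the relative distance of a sequence of affine-invariant codes tends to zero if and only if $\rho(\mathcal{A})/p\to1$.

\subsection{Comments on the results}

\subsubsection{What remains open} Our constants depend on $m$, and the theorems do not determine the distance when the alphabet is fixed and $m\to\infty$. They also do not determine the leading constant in \eqref{main}. The upper bound there is not always sharp: for $m=2$ and $q$ odd, the function $\Tr\big(x^{(q+1)/2}\big)=x^{(q+1)/2}\big(1+x^{(n-1)/2}\big)$ has weight $(n-1)/2$.

\begin{question}[Leading constant]
Does $d(\delta n)/q^{m-\lfloor m\delta\rfloor}$ converge as $q=p\to\infty$, and to what limit?
\end{question}

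\begin{question}[Middle thresholds]
For fixed $p$, $m$ and $2\leq j\leq m-2$, what are the limit points of $t_j/n$ as $q\to\infty$?
\end{question}

\subsubsection{Strategy} The four theorems rest on one statement, Proposition \ref{Prop} below, which compares a function of small support with the indicator function of a subspace. It is proved in three steps: (i) we place the support on a variety of low degree that is smooth, and of the desired codimension, at one point of the support; (ii) we multiply high powers of its equations and take a derivative that isolates this point; (iii) we observe that such a derivative, as a function on $\F_n$, misses many monomials. The subspace that appears is the tangent space at the chosen point.

\smallskip

Step (i) adapts the minimal degree argument from the solution of the joints problem \cite{GK, KSS, Qu}. Steps (ii) and (iii) are in the spirit of Stepanov's method \cite{St}. To locate the thresholds $t_j$ in large characteristic we use a theorem of Hara and Yoshida \cite{HY} on test ideals. This is the only ingredient that is not elementary, and it is needed only for Theorem \ref{Thm1}.

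\section{Auxiliary results}

\subsection{The spectrum of a function} The index $s$ always runs over $\Z/m\Z$. For $x\in\F_n$ we put $x_s:=x^{q^s}$ and $\x:=(x_0,\ldots,x_{m-1})$. For a vector $a=(a_0,\ldots,a_{m-1})$ of non-negative integers we put
\begin{equation*}
\x^a:=\prod_s x_s^{a_s},\qquad |a|:=\sum_s a_s,\qquad E_s(a):=\sum_{i=0}^{m-1}a_{s+i}\,q^i,
\end{equation*}
so that $\x^a=x_s^{E_s(a)}$ for each $s$. We denote by $\overline{a}_s$ the least non-negative residue of $a_s$ modulo $q$, and we call $a$ {\it reduced} if $a_s\leq q-1$ for all $s$. The functions $\x^a$ with $a$ reduced are $1,x,\ldots,x^{n-1}$, and they form a basis of the space of functions $F:\F_n\to\F_n$. The {\it spectrum} $\spec(F)$ is the set of reduced $a$ such that $\x^a$ occurs in $F$.

\smallskip

A monomial $X^\mu$ in $\F_n[X_0,\ldots,X_{m-1}]$ is brought to a reduced monomial $X^b$, with $\x^\mu=\x^b$, by repeatedly replacing $X_s^q$ by $X_{s+1}$. Each replacement lowers the degree by $q-1$. This has two consequences.
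\begin{itemize}
\item[(R1)] If $|\mu|\leq k(q-1)$, then $b_s\leq\overline{\mu}_s+k$ for all $s$. Indeed, there are at most $k$ replacements, so $b_s$ is the least residue of $\mu_s+c$ for some $0\leq c\leq k$.
\item[(R2)] If $\Psi$ is a homogeneous polynomial, $X^\mu$ occurs in $\Psi$, and $\mu$ is reduced, then $\mu$ belongs to the spectrum of $x\mapsto\Psi(\x)$.
\end{itemize}
For $F\neq0$ we define
\begin{equation*}
T(F):=\max_{a\in\spec(F)}\,\min_s E_s(a)\ \ \ \ {\rm and}\ \ \ \ \nu(F):=\max_{a\in\spec(F)}\,\min_s a_s.
\end{equation*}

\begin{lemma}\label{Lem_T}
A non-zero function $F:\F_n\to\F_q$ belongs to $\mathcal{C}(t)$ if and only if $T(F)\leq t$. Moreover,
\begin{equation}\label{Tnu}
q^{m-1}\,\nu(F)\leq T(F)<q^{m-1}\big(\nu(F)+1\big)
\end{equation}
and
\begin{equation}\label{Tdeg}
T(F)\leq\frac{n-1}{m(q-1)}\,\max_{a\in\spec(F)}|a|.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Tr(cx^i)$ is a combination of the monomials $x_s^i$, so $T(F)\leq t$ for $F\in\mathcal{C}(t)$. Conversely, let $F=\sum_a c_a\x^a$ and choose $\gamma\in\F_n$ with $\Tr\gamma=1$. Then $F=\Tr(\gamma F)=\sum_a\Tr(\gamma c_a\x^a)$, and for any $s$ the term indexed by $a$ can be written as $\Tr\big(c\,x^{E_s(a)}\big)$ with $c\in\F_n$. This proves the first assertion. The leading digit of $E_s(a)$ is $a_{s-1}$, which gives \eqref{Tnu}. Finally, \eqref{Tdeg} follows from $\sum_sE_s(a)=|a|\,(n-1)/(q-1)$.
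\end{proof}

For $\omega\in\F_n$ consider the linear form $\ell_\omega:=\sum_s\omega^{q^s}X_s$, so that $\ell_\omega(\x)=\Tr(\omega x)$. An $\F_q$-subspace $U\subset\F_n$ of codimension $k$ is given by equations
\begin{equation}\label{defU}
U=\big\{x\in\F_n:\ \ell_{\omega_1}(\x)=\ldots=\ell_{\omega_k}(\x)=0\big\},
\end{equation}
with $\omega_1,\ldots,\omega_k$ linearly independent over $\F_q$. Any $k$ cyclically consecutive columns of the $k\times m$ matrix $\big(\omega_i^{q^s}\big)$ form a Moore determinant, which is non-zero; see \cite[Lemma 3.51]{LN}.

\subsection{A smooth point} A small subset of $\F_q^m$ lies on many hypersurfaces of low degree. The next lemma says that they can be chosen to be transversal at one point of the set.

\begin{lemma}\label{Lem_smooth}
Let $1\leq r\leq m$ and $D\geq1$ be integers, and let $S\subset\F_q^m$ be a non-empty set with $|S|<\binom{D+r}{r}$. Then there exist $\xi\in S$ and polynomials $Y_1,\ldots,Y_{m-r+1}\in\F_q[z_1,\ldots,z_m]$, of degree at most $D$, that vanish on $S$ and have linearly independent differentials at $\xi$.
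\end{lemma}

\begin{proof}
Let $K$ be an algebraic closure of $\F_q$. Let $I$ be the space of polynomials over $K$ of degree at most $D$ that vanish on $S$. Since $S\subset\F_q^m$, this space is spanned by polynomials over $\F_q$. It is therefore enough to show that one of the spaces of linear forms $G_\xi:=\{{\rm d}Y(\xi):Y\in I\}$, for $\xi\in S$, has dimension at least $m-r+1$.

\smallskip

Suppose that they all have dimension at most $m-r$. Since $K$ is infinite and $S$ is finite, there are linearly independent linear forms $L_1,\ldots,L_r$ over $K$ whose span meets each $G_\xi$ only at $0$. Let $\pi=(L_1,\ldots,L_r)$, and let $g$ be a non-zero polynomial in $r$ variables over $K$, of least possible degree, that vanishes on $\pi(S)$. Counting coefficients, we have $1\leq\deg g\leq D$. If all the partial derivatives of $g$ were zero, then $g$ would be a $p$-th power, against minimality. Hence some partial derivative is a non-zero polynomial and, again by minimality, it does not vanish at $\pi(\xi)$ for some $\xi\in S$. Now $g\circ\pi\in I$, and its differential at $\xi$ is a non-zero combination of $L_1,\ldots,L_r$. This is a contradiction.
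\end{proof}

\subsection{Sums against derivatives} The Hasse derivatives of $\Phi\in\F_n[X_0,\ldots,X_{m-1}]$ are defined by the expansion $\Phi(X+Z)=\sum_\mu(\partial^\mu\Phi)(X)\,Z^\mu$. Thus $\partial^\mu X^v=\prod_s\binom{v_s}{\mu_s}X^{v-\mu}$.

\begin{lemma}\label{Lem_der}
Let $\kappa\geq0$ be an integer, and let $\Phi$ have degree less than $(\kappa+1)q$ in each variable. Let $F:\F_n\to\F_n$ and $\mu$ be such that
\begin{equation*}
\sum_{x\in\F_n}F(x)\,(\partial^\mu\Phi)(\x)\neq0.
\end{equation*}
Then there exists $a\in\spec(F)$ with $a_s\geq\overline{\mu}_s-\kappa-2$ for all $s$.
\end{lemma}

\begin{proof}
We may assume that $\kappa\leq q-1$, since otherwise any $a\in\spec(F)$ will do. By hypothesis there are $a\in\spec(F)$ and a monomial $X^v$ of $\Phi$ such that $p\nmid\binom{v_s}{\mu_s}$ for all $s$, and $\sum_x\x^{a+v-\mu}\neq0$. By Lucas' theorem we have $\overline{v}_s\geq\overline{\mu}_s$, and hence
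\begin{equation*}
v_s-\mu_s=c_s\,q+(\overline{v}_s-\overline{\mu}_s)\quad\text{with}\quad0\leq c_s\leq\kappa.
\end{equation*}
Since $x_s^q=x_{s+1}$, we get $\x^{a+v-\mu}=\x^b$, where
\begin{equation}\label{defb}
b_s:=a_s+\overline{v}_s-\overline{\mu}_s+c_{s-1}\leq3(q-1).
\end{equation}
The power sum $\sum_{y\in\F_n}y^E$ vanishes unless $E$ is a positive multiple of $n-1$. Therefore $E_s(b)=\gamma_s(n-1)$ for each $s$, with integers $1\leq\gamma_s\leq3$. From the identity $qE_{s+1}(b)-E_s(b)=b_s(n-1)$ we obtain $b_s=q\gamma_{s+1}-\gamma_s\geq q-3$. Inserting this in \eqref{defb}, and using $\overline{v}_s\leq q-1$ and $c_{s-1}\leq\kappa$, we arrive at the claimed bound.
\end{proof}

\subsection{Balanced monomials in large characteristic} We use the following special case of the comparison between multiplier ideals and test ideals, due to Hara and Yoshida \cite[Theorem 6.8]{HY}; see also \cite{MuS} for its formulation over a finitely generated ring.

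\begin{lemma}\label{Lem_HY}
Let $A\subset\C$ be a finitely generated ring, let $N\in A[Z_1,\ldots,Z_k]$ be non-zero, and let $\lambda>0$ be a rational number such that $|N|^{-2\lambda}$ is locally integrable on $\C^k$. Then there is a non-zero $\alpha\in A$ such that, for every maximal ideal $\mathfrak{p}$ of $A$ with $\alpha\notin\mathfrak{p}$, the test ideal with exponent $\lambda$ of the reduction $N_{\mathfrak{p}}\in(A/\mathfrak{p})[Z_1,\ldots,Z_k]$ is the unit ideal.
\end{lemma}

Let $p$ be the characteristic of $A/\mathfrak{p}$. By the description of test ideals of regular rings in \cite[\S2]{BMS}, the conclusion implies that $N_{\mathfrak{p}}^{\lceil\lambda p^e\rceil}\notin\big(Z_1^{p^e},\ldots,Z_k^{p^e}\big)$ for some $e\geq1$. It follows that
\begin{equation}\label{Fedder}
N_{\mathfrak{p}}^{\lfloor\lambda p\rfloor}\notin\big(Z_1^p,\ldots,Z_k^p\big),
\end{equation}
as one sees by raising to the power $p^{e-1}$. Only \eqref{Fedder} is needed below.

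\begin{lemma}\label{Lem_bal}
Let $1\leq k\leq m$, and let $0<\lambda<k/m$ be rational. There exists $p_0=p_0(m,k,\lambda)$ with the following property. Let $(c_{is})$ be a $k\times m$ matrix, over a finite field $K$ of characteristic $p\geq p_0$, in which any $k$ cyclically consecutive columns are linearly independent. Then the polynomial
\begin{equation*}
\Psi:=\prod_{i=1}^k\Big(\sum_s c_{is}X_s\Big)^{p-1}
\end{equation*}
contains a monomial $X^\mu$ with $\lfloor\lambda p\rfloor\leq\mu_s\leq p-1$ for all $s$.
\end{lemma}

\begin{proof}
To such a matrix, over any field, we attach the linear forms $h_s:=\sum_ic_{is}Z_i$ and their product $N:=\prod_sh_s$. We first claim that, for large $p$,
\begin{equation}\label{claim}
N^{\lfloor\lambda p\rfloor}\notin\big(Z_1^p,\ldots,Z_k^p\big).
\end{equation}
For a complex matrix, each $B_s:=h_sh_{s+1}\cdots h_{s+k-1}$ is the product of a system of linear coordinates, and $\prod_sB_s=N^k$. By the inequality of arithmetic and geometric means,
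\begin{equation*}
|N|^{-2\lambda}\leq\frac1m\sum_s|B_s|^{-2\lambda m/k},
\end{equation*}
and the right-hand side is locally integrable because $\lambda m/k<1$.

\smallskip

Let $R$ be the ring obtained from the polynomial ring over $\Z$ in the $km$ entries by inverting the cyclically consecutive $k\times k$ minors. A matrix as in the statement determines a closed point of $\operatorname{Spec}R$, and the validity of \eqref{claim} depends only on this point. Suppose that \eqref{claim} fails at closed points of infinitely many characteristics. The Zariski closure of these points has finitely many irreducible components, and the points are dense in each of them. One component must then be of the form $\operatorname{Spec}A$, with $A$ a finitely generated domain of characteristic zero. We embed $A$ in $\C$ and apply Lemma \ref{Lem_HY}. By \eqref{Fedder}, the relation \eqref{claim} holds at all closed points of a non-empty open subset of $\operatorname{Spec}A$. This contradiction proves the claim.

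\smallskip

Now work in the graded algebra $K[Z_1,\ldots,Z_k]/(Z_1^p,\ldots,Z_k^p)$. A non-zero homogeneous element of degree less than $k(p-1)$ is not annihilated by all the $Z_i$, and hence it is not annihilated by all the $h_s$. Starting from \eqref{claim} and multiplying by one form $h_s$ at a time, we reach a non-zero product $\prod_sh_s^{\mu_s}$ with $\mu_s\geq\lfloor\lambda p\rfloor$ and $|\mu|=k(p-1)$. Since $h_s^p=0$ in this algebra, we have $\mu_s\leq p-1$. The coefficient of $(Z_1\cdots Z_k)^{p-1}$ in this product is non-zero, and it equals $\Sigma\cdot\prod_s\mu_s!$, where
\begin{equation*}
\Sigma:=\sum_{(u_{is})}\ \prod_{i,s}\frac{c_{is}^{u_{is}}}{u_{is}!}
\end{equation*}
is a sum over the non-negative integer matrices with row sums $p-1$ and column sums $\mu_s$. The coefficient of $X^\mu$ in $\Psi$ is $\Sigma\cdot\big((p-1)!\big)^k$, so it is non-zero as well.
\end{proof}

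\subsection{Additions without carries} For $m\geq1$ and $e\geq0$, call an $m$-tuple of integers in $[0,p^e)$ {\it admissible} if their digits in base $p$ add up to at most $p-1$ in each place. Let $M_e(m)$ be the largest possible value of the minimum of an admissible $m$-tuple. By increasing some digits, we see that this value is attained by a tuple whose digits add up to exactly $p-1$ in each of the $e$ places.

\begin{lemma}\label{Lem_dig}
We have $M_e(m)<\tau_p(m)\,p^e\leq M_e(m)+1$.
\end{lemma}

\begin{proof}
Write $p-1=um+v$ with $0\leq v<m$. We show that, for $e\geq1$,
\begin{equation}\label{rec}
M_e(m)=u\,p^{e-1}+M_{e-1}(m-v).
\end{equation}
Consider the digits of an admissible tuple in the place $p^{e-1}$. If one of them is less than $u$, the minimum of the tuple is less than $up^{e-1}$. Otherwise, at least $m-v$ of them are equal to $u$, and deleting this digit from $m-v$ such entries leaves an admissible tuple. This gives the upper bound in \eqref{rec}. For the lower bound, take $v$ entries equal to $(u+1)p^{e-1}$, and obtain the others by adding $up^{e-1}$ to the entries of an optimal $(m-v)$-tuple.

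\smallskip

The second formula in \eqref{deftau} is also valid when $v=0$. Together with \eqref{rec} it yields
\begin{equation*}
\tau_p(m)\,p^e-M_e(m)=\tau_p(m-v)\,p^{e-1}-M_{e-1}(m-v).
\end{equation*}
Iterating down to $e=0$, we find that this quantity equals $\tau_p(m')$ for some $m'\geq1$, and hence lies in $(0,1]$.
\end{proof}

\section{Proofs of Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3}}

We begin with the comparison announced in the introduction.

\begin{proposition}\label{Prop}
Let $F:\F_n\to\F_n$ be a non-zero function. Let $1\leq k\leq m$, and put $r=m-k+1$ and $\Delta=\big(r!\,\wt(F)\big)^{1/r}$. There is an $\F_q$-subspace $U\subset\F_n$ of codimension $k$ with the following property. If $G:\F_n\to\F_n$ is constant on the cosets of $U$ and $b\in\spec(G)$, then there exists $a\in\spec(F)$ such that
\begin{equation}\label{dom}
a_s\geq b_s-k(\Delta+3)\quad\text{for all }s.
\end{equation}
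\end{proposition}

\begin{proof}
Fix a basis $\beta_1,\ldots,\beta_m$ of $\F_n$ over $\F_q$. The forms $z_i:=\ell_{\beta_i}$ are linearly independent, and the map $x\mapsto\big(z_1(\x),\ldots,z_m(\x)\big)$ identifies $\F_n$ with $\F_q^m$. The $\F_q$-linear combinations of the $z_i$ are exactly the forms $\ell_\omega$.

\smallskip

Let $S$ be the support of $F$ and let $D=\lfloor\Delta\rfloor\geq1$. Then $\binom{D+r}{r}\geq(D+1)^r/r!>|S|$. We apply Lemma \ref{Lem_smooth} and rewrite the resulting polynomials in the variables $X_s$. This gives $\xi\in S$ and $Y_1,\ldots,Y_k\in\F_n[X_0,\ldots,X_{m-1}]$, of degree at most $D$, such that $Y_i(\x)=0$ for all $x\in S$ and
\begin{equation}\label{Taylor}
Y_i(\boldsymbol{\xi}+Z)=\ell_{\omega_i}(Z)+(\text{terms of degree at least }2),
\end{equation}
where $\boldsymbol{\xi}=(\xi^{q^s})_s$ and $\omega_1,\ldots,\omega_k$ are linearly independent over $\F_q$. We define $U$ by \eqref{defU}.

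\smallskip

A function $G$ that is constant on the cosets of $U$ is an $\F_n$-linear combination of the functions $\Psi(\x)$, where
\begin{equation*}
\Psi=\prod_{i=1}^k\ell_{\omega_i}^{\,u_i},\qquad0\leq u_i\leq q-1.
\end{equation*}
Hence any $b\in\spec(G)$ is the reduction of some $\mu$ such that $X^\mu$ occurs in one of these polynomials $\Psi$, say with coefficient $c\neq0$. We have $|\mu|=u_1+\ldots+u_k\leq k(q-1)$, and (R1) gives
\begin{equation}\label{bmu}
\overline{\mu}_s\geq b_s-k\quad\text{for all }s.
\end{equation}
Consider the polynomials
\begin{equation*}
P:=1-\prod_s\big(X_s-\xi^{q^s}\big)^{q-1}\ \ \ \ {\rm and}\ \ \ \ \Phi:=P\,\prod_{i=1}^kY_i^{u_i}.
\end{equation*}
Note that $P(\x)=1-(x-\xi)^{n-1}$ equals $1$ at $x=\xi$ and $0$ elsewhere. If $x\in S\setminus\{\xi\}$, then $\Phi$ vanishes to order at least $|\mu|+1$ at $\x$, and so $(\partial^\mu\Phi)(\x)=0$. On the other hand, by \eqref{Taylor}, the homogeneous part of degree $|\mu|$ of $\Phi(\boldsymbol{\xi}+Z)$ is $\Psi(Z)$. Therefore
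\begin{equation*}
\sum_{x\in\F_n}F(x)\,(\partial^\mu\Phi)(\x)=c\,F(\xi)\neq0.
\end{equation*}
The degree of $\Phi$ in each variable is at most $(kD+1)(q-1)$. By Lemma \ref{Lem_der} with $\kappa=kD$, and by \eqref{bmu}, there is $a\in\spec(F)$ with $a_s\geq b_s-k-kD-2$ for all $s$. This implies \eqref{dom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The upper bound holds by the definition of $t_j$. Let $F\in\mathcal{C}(t)$ have weight $d(t)$, and apply Proposition \ref{Prop} with $k=j+1$ and $r=m-j$. Taking $G=\one_U$ in \eqref{dom}, we get $\nu(\one_U)\leq\nu(F)+k(\Delta+3)$. By Lemma \ref{Lem_T},
\begin{equation*}
t_{j+1}\leq T(\one_U)<q^{m-1}\big(\nu(F)+k(\Delta+3)+1\big)\leq t+k\,q^{m-1}(\Delta+4).
\end{equation*}
Since $d(t)=\Delta^r/r!$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Let $z_1,\ldots,z_m$ be the coordinates used in the proof of Proposition \ref{Prop}, and let $V\subset\F_q$ be a set with $\lfloor(1-\varepsilon)(q-1)\rfloor$ elements. The polynomial
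\begin{equation*}
\prod_{i=1}^{j}\big(1-z_i^{q-1}\big)\,\prod_{c\in V}(z_{j+1}-c)
\end{equation*}
has degree at most $m\delta(q-1)$. By \eqref{Tdeg} it defines an element of $\mathcal{C}(\delta n)$, whose weight is $(q-|V|)\,q^{m-j-1}$. This proves the upper bound in \eqref{main}. In the same way, \eqref{Tdeg} gives $t_k\leq k(n-1)/m$ for $0\leq k\leq m$.

\smallskip

We now bound $t_k$ from below, for $k\geq1$. Fix a rational $0<\lambda<k/m$ and let $p\geq p_0(m,k,\lambda)$. Let $U$ be as in \eqref{defU}, with $\one_U\in\mathcal{C}(t_k)$. By translation invariance, $\mathcal{C}(t_k)$ contains every $\F_q$-valued function that is constant on the cosets of $U$. In particular, it contains
\begin{equation*}
G(x):=\Psi(\x)^{q/p},\quad\text{where}\quad\Psi:=\prod_{i=1}^k\ell_{\omega_i}^{\,p-1}.
\end{equation*}
By Lemma \ref{Lem_bal}, applied to the matrix $\big(\omega_i^{q^s}\big)$, the polynomial $\Psi$ contains a monomial $X^\mu$ with $\lfloor\lambda p\rfloor\leq\mu_s\leq p-1$ for all $s$. Then $(q/p)\mu$ is reduced and occurs as an exponent in $\Psi^{q/p}$, so it belongs to $\spec(G)$ by (R2). From \eqref{Tnu} we get
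\begin{equation*}
t_k\geq T(G)\geq q^{m-1}\cdot\frac qp\,\lfloor\lambda p\rfloor\geq\Big(\lambda-\frac1p\Big)n.
\end{equation*}
Since $\lambda$ can be taken arbitrarily close to $k/m$, we conclude that $t_k=\big(k/m+o(1)\big)n$ as $p\to\infty$, uniformly in $q$. For large $p$ we then have $t_j\leq\delta n<t_{j+1}$ and $t_{j+1}-\delta n=\big(\varepsilon/m+o(1)\big)n$. The lower bound in \eqref{main} now follows from Theorem \ref{Thm2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Let $q=p^e$. If $U$ has codimension $1$, then $\one_U(x)=1-\ell_\omega(\x)^{q-1}$ with $\omega\neq0$. All the coefficients of $\ell_\omega$ are non-zero. By Lucas' theorem for multinomial coefficients, $\spec(\one_U)$ consists of $0$ and of the vectors whose digits in base $p$ add up to $p-1$ in each of the $e$ places. Hence $\nu(\one_U)=M_e(m)$, and the estimate for $t_1$ follows from \eqref{Tnu} and Lemma \ref{Lem_dig}.

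\smallskip

If $U=\F_q\,\beta$ has codimension $m-1$, we use the identity $(x-y)^{n-1}=\sum_{i=0}^{n-1}x^iy^{n-1-i}$ to get
\begin{equation*}
\one_U(x)=\sum_{c\in\F_q}\big(1-(x-c\beta)^{n-1}\big)=\sum_{\substack{0\leq i<n-1\\(q-1)\mid i}}(x/\beta)^i.
\end{equation*}
Thus $\spec(\one_U)$ consists of the reduced $a$ for which $|a|$ is a multiple of $q-1$ not exceeding $(m-1)(q-1)$. It follows that $\nu(\one_U)=\lfloor(m-1)(q-1)/m\rfloor$, and \eqref{Tnu} gives the estimate for $t_{m-1}$. The assertions about $d(\delta n)$ follow from the case $j=0$ of Theorem \ref{Thm2} and from the definition of $t_1$.
\end{proof}

\section{Proof of Theorem \ref{Thm4}}

Here $q=p$. We use the description of affine-invariant codes due to Kasami, Lin and Peterson \cite{KLP}. Let $\Omega$ be the union of the spectra of the elements of $\mathcal{A}$. Then $\mathcal{A}$ contains every function $\F_n\to\F_p$ whose spectrum lies in $\Omega$. Moreover, if $a\in\Omega$ and $0\leq b_s\leq a_s$ for all $s$, then $b\in\Omega$. In particular, $\mathcal{A}$ contains the constants and $\rho(\mathcal{A})\geq0$.

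\begin{proof}[Proof of Theorem \ref{Thm4}]
A polynomial in the coordinate $z_1$, of degree $\rho(\mathcal{A})$ and with distinct roots in $\F_p$, gives the upper bound.

\smallskip

For the lower bound, let $F\in\mathcal{A}$ have weight $d(\mathcal{A})$, and apply Proposition \ref{Prop} with $k=1$. The resulting subspace is the kernel of some $x\mapsto\ell_\omega(\x)$, and $\Delta=\big(m!\,d(\mathcal{A})\big)^{1/m}$. Put $E=\lfloor\Delta\rfloor+3$. Let $b$ be any vector of non-negative integers with $|b|\leq p-1-mE$, and let $b'=b+(E,\ldots,E)$. Since $|b'|\leq p-1$, the monomial $X^{b'}$ occurs in $\ell_\omega^{\,|b'|}$. By (R2) and \eqref{dom}, there is $a\in\spec(F)$ with $a_s\geq b_s+E-\Delta-3>b_s-1$ for all $s$. Hence $b\in\Omega$.

\smallskip

It follows that $\mathcal{A}$ contains all polynomial functions of degree at most $p-1-mE$. Therefore $\rho(\mathcal{A})\geq p-1-m(\Delta+3)$, which is the desired bound.
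\end{proof}

\end{document}
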